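\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\bf Non-fillable $q$-concave ends in arbitrarily high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every $n\ge 12$ we construct a $9$-concave complex manifold
of dimension $n$ whose hole cannot be filled by any complex space. Thus
Rossi's compactification theorem does not extend to $q$-concave manifolds
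with $q\ge 9$, however large the dimension is. The obstruction is an
element of $\pi_{n-10}(S^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with filling the hole at a $q$-concave end of an
$n$-dimensional complex manifold. Such an end is swept out by the compact
level sets of a function whose complex Hessian has at least $n-q+1$
positive eigenvalues. To fill the hole is to attach a compact piece of a
complex space to one of these level sets, on the side where the function
decreases. We will show that this can be impossible with $q=9$ and $n$
arbitrarily large.

For $q=1$ the answer is classical. By the theorem of Rossi [Ro] and
Andreotti--Siu [AS], the hole can always be filled when $n\ge3$, while the
example of Grauert, Andreotti--Siu and Rossi shows that this fails for
$n=2$. Another proof of the theorem follows from the work of Boutet de
Monvel [BdM] and Harvey--Lawson [HL]. Conditions for filling in dimension
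two were found by Marinescu--Dinh [MD] and Brumberg--Leiterer [BL].

For $q\ge 2$, the product of the two-dimensional example with a compact
manifold gives a non-fillable end with $n=q+1$. The natural question is
whether Rossi's theorem holds once $n$ is large compared with $q$. Several
results point in this direction. The $\ov\partial$-equation with compact
support has only finitely many obstructions in low degrees [AG], [Se].
Catlin [Ca2] proved that three positive Levi eigenvalues suffice to extend
an abstract CR structure to a thin complex collar on the corresponding side.
Laurent-Thi\'ebaut and Leiterer [LL] considered manifolds all of whose ends
are $q$-concave or $(n-q)$-convex. For these, $H^{p,n-q}$ is Hausdorff if
the concave ends can be filled, and it is not Hausdorff in Rossi's example.
They proved that it is always Hausdorff when $n>2q$, so this obstruction
disappears in high dimension. To our knowledge, neither a general filling
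theorem nor a counterexample was known in the range $n>2q$ for any $q\ge2$.

Here we answer the question negatively for every $q\ge9$. Our manifolds
are families of compact $8$-folds over a punctured toric cone. The fibres
are built from solvmanifolds of the type studied by Nakamura [Na] and from
Blanchard's family of tori [Bl]. They are glued by a version of the
classical affine bundle over $\C^2\sm\{0\}$, used three times. This
divides the zero set of a holomorphic function $h$ into three pairs of
disjoint pieces, arranged like the faces of a cube, and so defines a map
to $S^2$. We arrange that this map is essential, and we prove that a
filling would make it null-homotopic.

The main difficulty is that nothing is assumed about the filling. It need
not be K\"ahler, and the fibres may degenerate in it in an arbitrary way.
The key step is a growth estimate for multivalued functions with real
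periods, which holds along every component of the zero divisor of $h$. It
is proved by the maximum principle on Levi-flat sets.

For the general theory of $q$-convexity and $q$-concavity we refer to
Grauert [Gr] and Henkin--Leiterer [HeL]. The related problem of filling a
boundary inside a prescribed non-K\"ahler manifold is treated by
Ivashkovich [Iv].

\section{Definitions and statement of the main theorem}

A smooth real function on an $n$-dimensional complex manifold is
\emph{$q$-convex} if its complex Hessian has at least $n-q+1$ positive
eigenvalues at each point. A manifold is $q$-convex if it has an exhaustion
function that is $q$-convex outside a compact set. A manifold $X$ is
\emph{$q$-concave} if there is a continuous function
$\varphi:X\to(0,\infty]$ such that $\{\varphi\ge r\}$ is compact for every
$r>0$, and $\varphi$ is finite and $q$-convex outside a compact set.

For $0<r_0<r_1<\infty$, write $X(r_0,r_1)=\{r_0<\varphi<r_1\}$. A
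\emph{filling} of $X(r_0,r_1)$ is a reduced complex space $W$ containing
$X(r_0,r_1)$ as an open subset, such that $W\sm X(r,r_1)$ is compact for
every $r\in(r_0,r_1)$. Notice that $W$ is not required to contain any part
of $\{\varphi\le r_0\}$. Our main theorem is the following.

\begin{theorem}\label{main}
For every $n\ge12$ there are a connected complex manifold $X$ of dimension
$n$ and a proper continuous surjection $\varphi:X\to(0,\infty]$ with the
following properties.

(i) On $\{\varphi<\infty\}$ the function $\varphi$ is real analytic and
plurisubharmonic, has no critical point, and has complex Hessian of
constant rank $n-8$.

(ii) None of the sets $X(r_0,r_1)$ has a filling.
\end{theorem}

\begin{corollary}\label{cor1}
For all $q\ge9$ and $n\ge\max(12,q+1)$ there is a connected $q$-concave
manifold $X$ of dimension $n$ such that neither $X$ nor any of the sets
$\{\varphi>r\}$, $0<r<\infty$, is biholomorphic to an open subset of a
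compact complex space.
\end{corollary}

\begin{corollary}\label{cor2}
For every $n\ge12$ there is a compact connected real analytic pseudoconvex
CR manifold of hypersurface type and dimension $2n-1$, with Levi form of
constant rank $n-9$, which is not the boundary of any compact complex
manifold with smooth pseudoconvex boundary.
\end{corollary}

Besides resolution of singularities [BM] and standard facts on toric
varieties [CLS], [Fu], the proof of Theorem \ref{main} uses two known
results.

\medskip
\noindent{\bf (F1)} If $W$ is a $q$-convex manifold of dimension $n>q$ and
$\mathcal E$ is a holomorphic vector bundle on $W$, then
$H^1_c(W,\mathcal E)$ is finite dimensional. This is the finiteness
theorem of Andreotti--Grauert [AG] in degrees $n-1$ and $n$, combined with
Serre duality [Se].

\medskip
\noindent{\bf (F2)} $\pi_k(S^2)\neq0$ for every $k\ge2$. See
Ivanov--Mikhailov--Wu [IMW].

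\section{Construction of the manifold $X$}

Fix $n\ge12$ and put $m=n-9\ge3$. By (F2) there is a continuous map
$$\Psi=(\Psi_1,\Psi_2,\Psi_3):\R^m\sm\{0\}\longrightarrow S^2\subset\R^3$$
which is constant on rays and is not null-homotopic. We first encode $\Psi$
in a polytope. A lattice polytope is called smooth if its normal fan is
smooth.

\begin{lemma}\label{polytope}
There is a smooth lattice polytope $\Delta\subset\R^m$, with $0$ in its
interior, each of whose facets $F$ can be given a label $(i,+)$ or $(i,-)$,
$1\le i\le3$, so that $\pm\Psi_i>0$ on $F$ when the label is $(i,\pm)$.
\end{lemma}

\begin{proof}
Take a rational polytope $\Delta_0$ close to the unit ball. Its normal fan
has a smooth refinement which is the normal fan of a lattice polytope $Q$.
For small rational $\delta>0$, the polytope $\Delta_0+\delta Q$ has this
smooth normal fan and is still close to the unit ball. Its facets therefore
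have small diameter, and each lies in one of the six open sets
$\{\pm\Psi_i>0\}$. Let $\Delta$ be a suitable integer multiple of it.
\end{proof}

Let $V\subset\C^{\Delta\cap\Z^m}$ be the closure of the set of points
$$v=(v_\nu)=(s\eta^\nu)_{\nu\in\Delta\cap\Z^m},\qquad
(s,\eta)\in\C^*\times(\C^*)^m,$$
and put $h=v_0$. Then $V$ is the cone over the projective toric manifold
of $\Delta$, and $U=V\sm\{0\}$ is a connected manifold of dimension
$m+1=n-8$. The set $\{h\neq0\}$ is the torus with coordinates $(h,\eta)$.
The zero set of $h$ in $U$ is the union of the hypersurfaces
$$A_F=\{v\in U:\ v_\nu=0\ \hbox{for all}\ \nu\notin F\},$$
where $F$ runs over the facets.

Let $Y_0$ be the projective closure of $V$ with the vertex removed. It is
smooth. Let $Y\to Y_0$ be a proper modification, with $Y$ smooth and equal
to $U$ over $U$, on which $h$ becomes a holomorphic map to $\mathbb P^1$.
Each irreducible component of $h^{-1}(0)\subset Y$ is mapped into the
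closure of some $A_F$. Choose such an $F$ and give the component the label
of $F$. Collecting components with their multiplicities, we write the zero
divisor of $h$ as
\begin{equation}\label{div}
h^{-1}(0)=\sum_{i=1}^3(A_i^++A_i^-),\qquad A_i^+\cap A_i^-=\emptyset .
\end{equation}
The intersections are empty because facets with labels $(i,+)$ and $(i,-)$
are disjoint.

\begin{proposition}\label{constr}
There are a complex manifold $X$, a proper holomorphic submersion
$\pi:X\to Y$ with connected fibres of dimension $8$, a Galois covering
$\wt X\to X$, and holomorphic functions $t_i,z_i,w_i$, $1\le i\le 3$, on
the part of $\wt X$ over $U$, with the following properties.

(i) $t_1t_2t_3=h$, and $dh\wedge dt_i\neq0$ wherever $h\neq0$.

(ii) The function $t_i$ vanishes exactly over $A_i^+\cup A_i^-$. We have
$z_i=1$ over $A_i^+$ and $z_i=0$ over $A_i^-$.

(iii) For each $i$, every covering transformation changes $(t_i,z_i,w_i)$
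into
$$(ut_i,\ z_i+\lambda t_i,\ w_i+\ov\lambda t_i+\omega)$$
for some $u>0$, $\lambda\in\C$ and $\omega\in\C+\C h$.
\end{proposition}

\begin{proof}
Products and quotients of vectors in $\C^3$ are taken componentwise. Let
$\mathfrak o\subset\R^3$ be the ring of integers of a totally real cubic
field, embedded by its three real places, and let $\mathcal U$ be its
group of totally positive units. By Dirichlet's unit theorem, $\mathcal U$
is a discrete cocompact subgroup of
$$T=\{\tau\in(\C^*)^3:\ \tau_1\tau_2\tau_3=1\}.$$
It preserves the lattice $\Lambda=\mathfrak o+\ii\,\mathfrak o$ of $\C^3$.
For $e\in\C^3$ put
$$\omega_e(h)=(e_1+\ov e_2h,\ e_2-\ov e_1h,\ e_3).$$
For every $h\in\C$ the real linear map $e\mapsto\omega_e(h)$ is injective,
since $\omega_e(h)=0$ gives $e_1(1+|h|^2)=0$. Let $\Gamma$ be the group of
substitutions
\begin{equation}\label{group}
(t,z,w)\longmapsto
\bigl(ut,\ z+\lambda t,\ w+\ov\lambda t+\omega_e(h)\bigr),
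\quad (u,\lambda,e)\in\mathcal U\times\Lambda\times\Z[\ii]^3.
\end{equation}
These form a group because $u$ is real.

Cover $\{h\neq\infty\}\subset Y$ by open sets $O_\alpha$ so small that, for
each $i$, the set $O_\alpha$ misses one of $A_i^+,A_i^-$, and the divisor
$A_i^++A_i^-$ has an equation $a_{\alpha i}$ on $O_\alpha$. By (\ref{div})
we may assume $a_{\alpha1}a_{\alpha2}a_{\alpha3}=h$. Put $c_{\alpha i}=1$
if $O_\alpha$ meets $A_i^+$, and $c_{\alpha i}=0$ otherwise. On
$O_\alpha\times T\times\C^3\times\C^3$, with fibre coordinates
$(\tau_\alpha,\zeta_\alpha,w)$, define
\begin{equation}\label{tz}
t=a_\alpha\tau_\alpha,\qquad z=c_\alpha+a_\alpha\zeta_\alpha .
\end{equation}
We glue these products by requiring that $t,z,w$ agree. This means
$$\tau_\beta=\frac{a_\alpha}{a_\beta}\,\tau_\alpha,\qquad
\zeta_\beta=\frac{a_\alpha}{a_\beta}\,\zeta_\alpha
+\frac{c_\alpha-c_\beta}{a_\beta}.$$
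These maps are holomorphic: if $c_{\alpha i}\neq c_{\beta i}$, then
$O_\alpha\cap O_\beta$ misses $A_i^+\cup A_i^-$. Over $\{h\neq0\}$, which
contains $\{h=\infty\}$, we add one more product with fibre coordinates
$(\tau,\zeta,w')$, glued by
$$t=(h,1,1)\,\tau,\qquad z=(h,1,1)\,\zeta,\qquad w=(h,h,1)\,w'.$$
We obtain a holomorphic fibre bundle $\wt X\to Y$.

In every chart, (\ref{group}) acts on the first two fibre coordinates by
$(\tau,\zeta)\mapsto(u\tau,\zeta+\lambda\tau)$. Over $O_\alpha$ it adds
$\ov\lambda a_\alpha\tau_\alpha+\omega_e(h)$ to $w$. In the last chart it
adds to $w'$ the vector
$$\bigl(\ov\lambda_1\tau_1+e_1/h+\ov e_2,\ \
\ov\lambda_2\tau_2/h+e_2/h-\ov e_1,\ \ \ov\lambda_3\tau_3+e_3\bigr).$$
This is holomorphic at $h=\infty$, and for $\lambda=0$ these vectors still
form a lattice there. Hence $\Gamma$ acts holomorphically, freely and
properly on $\wt X$. The quotient $X=\wt X/\Gamma$ is a tower over $Y$ of
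three smooth families of compact complex tori, of dimensions $2$, $3$ and
$3$. Properties (i)--(iii) follow from (\ref{group}) and (\ref{tz}).
\end{proof}

Put $\varphi=|\pi|^2$ over $U$, with the Euclidean norm on $V$, and
$\varphi=\infty$ over $Y\sm U$. Then $\dim X=n$, each $X(r_0,r_1)$ is
connected, and Theorem \ref{main} (i) holds.

\section{The growth estimate near the divisor $D$}

In this section we prove an estimate for multivalued functions on an
arbitrary complex manifold $\Omega$ of dimension $n$. It will be applied
to an open subset of a filling.

Let $h$ be holomorphic on $\Omega$, and let $D=\{h=0\}$ be a divisor with
simple normal crossings. A \emph{component} means an irreducible component
$E$ of $D$. We write $\mu_E$ for the order of $h$ along $E$, and $E^\circ$
for the set of points of $E$ lying on no other component. A \emph{chart}
at $p\in D$ is a small coordinate polydisc centred at $p$ in which
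$h=y_1^{\mu_1}\cdots y_l^{\mu_l}$. The component containing $\{y_j=0\}$ is
denoted by $E_j$. A multivalued function has \emph{moderate growth} at a
point of $E^\circ$ if near that point each branch is $O(|h|^{-N})$, for
some $N$, as long as $\arg h$ stays bounded.

Let $t$ and $x$ be multivalued holomorphic functions on $\Omega\sm D$,
with $t\neq0$ and $dh\wedge dt\neq0$. We assume the following.

\medskip
\noindent{\bf (A)} Continuation along a loop changes $(t,x)$ into
$(ut,\ x+at+\omega)$, where $u>0$, $a\in\R$ and $\omega\in\C[h]$.

\noindent{\bf (B)} There is a compact set $D_0\subset D$ such that all
branches of $t$ and $x$ extend holomorphically across each point of
$D\sm D_0$.

\noindent{\bf (C)} For $s\neq0$, no non-empty compact subset of $\{h=s\}$
contains, at each of its points, the germ of the common level set of $h$
and $t$ through that point.

\noindent{\bf (D)} The form $dt/t$ is meromorphic on $\Omega$.

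\noindent{\bf (E)} The function $x$ has moderate growth at a dense set of
points of $D$.

\medskip
Call a component \emph{outer} if it is not contained in $D_0$. The other
components are compact and finite in number. Notice that
\begin{equation}\label{conn}
\hbox{every connected component of $D$ contains an outer component.}
\end{equation}
Otherwise it would be compact, and for small $s$ the nearby part of
$\{h=s\}$ would violate (C).

\begin{lemma}\label{logpole}
In each chart, $t=y^\rho e^\psi$, where $\psi$ is holomorphic,
$\rho_j\in\Z+\ii\,\R$ for $j\le l$, and $\rho_j=0$ for $j>l$. This does not
use (E).
\end{lemma}

\begin{proof}
By (D) we can write $\log t=\psi+\sum\rho_j\log y_j$ with $\psi$
meromorphic, and $e^{2\pi\ii\rho_j}>0$ by (A). The functions $\psi$ of two
charts differ locally by a holomorphic function. So the pole order
$k_E\ge0$ of $\psi$ along $E$ is well defined, and it is zero if $E$ is
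outer. Suppose that $\max k_E/\mu_E=N/N'$ with positive integers $N,N'$.
The functions $h^N\psi^{N'}$ are holomorphic, and their restrictions to
$D$ patch together. The resulting function is zero on the outer components
and constant on the compact ones. By (\ref{conn}) it vanishes identically.
This is false on a component at which the maximum is attained.
\end{proof}

The number $\rho_j=\rho_{E_j}$ is the residue of $dt/t$ along $E_j$. It is
a non-negative integer if $E_j$ is outer. The function $t$ is single-valued
in a chart exactly when $\rho\in\Z^n$, whereas $t/|t|$ is always
single-valued.

\begin{lemma}\label{normal}
In each chart, every branch of $(t,x)$ satisfies
\begin{equation}\label{nf}
x=f+at+\ii\,t\sum_{j\le l}\beta_j\log y_j+\ell,\qquad
\ell=\sum_{j\le l}\omega_j\log y_j .
\end{equation}
Here $f$ is meromorphic with poles in $D$, the constants $a,\beta_j$ are
real, and $\omega_j\in\C[h]$ depends only on $E_j$. If $\rho\notin\Z^n$,
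then $\beta=0$.
\end{lemma}

\begin{proof}
Let the loop around $E_j$ act by $(u_j,a_j,2\pi\ii\,\omega_j)$ as in (A).
The third entry in (A) is additive in the loop, so $\omega_j$ depends only
on $E_j$. The loops commute, which gives $a_j(u_k-1)=a_k(u_j-1)$. If some
$u_k\neq1$, take $a=a_k/(u_k-1)$ and $\beta=0$. Otherwise take
$\beta_j=-a_j/2\pi$ and any real $a$. In both cases the function $f$
defined by (\ref{nf}) is single-valued. By (E), the exponents in its
Laurent series are bounded below.
\end{proof}

Write $fe^{-\psi}=\sum f_\nu y^\nu$. When $\rho\in\Z^n$ we choose $a$ so
that $f_\rho$ is purely imaginary. In each chart define the single-valued
real function
\begin{equation}\label{gdef}
g=\im\Bigl((x-\ell)\frac{\ov t}{|t|}\Bigr)
=|t|\Bigl(\im\sum f_\nu y^{\nu-\rho}+\sum\beta_j\log|y_j|\Bigr).
\end{equation}
Since the periods $a$ in (A) are real, \emph{the functions $g$ of two
charts, or of two branches, differ by a locally bounded function}.

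\begin{lemma}\label{growth}
There are rational numbers $b_E\ge0$, equal to zero for outer $E$, such
that the following holds with $b=\max b_E$.

(i) In each chart $|h|^bf$ is locally bounded, and so is $|h|^bt$ if
$\beta\neq0$. In particular $g=O(|h|^{-b}\log|h|^{-1})$.

(ii) If $b_E>0$, then $|h|^{b_E}g$ does not tend to zero at the points of
a dense subset of $E^\circ$.
\end{lemma}

\begin{proof}
In a chart, say that an exponent $\nu$ occurs if $f_\nu\neq0$, or if
$\nu=\rho$ and $\beta\neq0$. Fix $j\le l$, let $k$ be the least $j$-th
entry of an exponent that occurs, and put $b_{E_j}=\max(0,-k/\mu_j)$. If no
exponent occurs, put $b_{E_j}=0$.

We claim that $|y_j|^{-k}g$ does not tend to zero at a general point of
$E_j^\circ$. If $k\neq\rho_j$, then near such a point
$$g=\im\bigl(Ay_j^k\,\ov t/|t|\bigr)+o(|y_j|^k),\qquad A\neq0,$$
and the argument of $y_j^k\ov t$ takes all values in every neighbourhood.
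If $k=\rho_j$, then $|t|$ is comparable to $|y_j|^k$, and up to $o(1)$ the
function $g/|t|$ is the imaginary part of
$$\sum_{\nu_j=k}f_\nu y^{\nu-\rho}+\ii\sum_{j'}\beta_{j'}\log y_{j'}.$$
By the normalization of $f_\rho$, this is not a real constant. Its imaginary
part is therefore either unbounded, or independent of $y_j$ and non-zero
at a general point. This proves the claim.

It follows that $b_{E_j}$ is the least $b'\ge0$ for which
$g=O(|h|^{-b'}\log|h|^{-1})$ near any given point of $E_j^\circ$ in the
chart. As $E_j^\circ$ is connected, it does not depend on the chart. It is
zero for outer components by (B). Now (i) follows from the definition and
(ii) from the claim.
\end{proof}

Our aim is to show that $b=0$. \emph{Until Theorem \ref{estimate} we assume
that $b>0$.} Choose a positive integer $N$ with $Nb\in\Z$. Replace $\Omega$
by a resolution of $\{(p,h'):h(p)=h'^N\}$, unchanged where $h'\neq0$, in
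which $\{h'=0\}$ has simple normal crossings, and replace $h$ by $h'$.
Conditions (A)--(D) are preserved, and so is (E), by (\ref{nf}). The new
functions $g$ differ from the pull-backs of the old ones by locally bounded
terms. Since $b$ is the least exponent for which
$g=O(|h|^{-b}\log|h|^{-1})$ along all of $D$, it gets multiplied by $N$.
Thus we may assume that $b$ is a positive integer.

Put $\sigma=h^bt$ and $\varrho_E=\rho_E+b\mu_E$, so that $\sigma$ is
$y^\varrho$ times a unit. In each chart $\Phi=h^bf$ is holomorphic, and
\begin{equation}\label{Gdef}
G:=|h|^bg=\im\Bigl(\Phi\frac{\ov\sigma}{|\sigma|}\Bigr)
+|\sigma|\sum\beta_j\log|y_j| .
\end{equation}
If $\beta\neq0$, then $\sigma$ is holomorphic in the chart. The functions
$G$ of two charts differ by $O(|h|)$. Define
$$Z=\bigcup_{\varrho_E=0}E,\qquad P=\bigcup_{\varrho_E\neq0}E .$$
The outer components lie in $P$, so $Z$ is compact.

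Let $E\subset P$. At a point of $E^\circ$ the last term of (\ref{Gdef})
tends to zero, and $\arg\sigma$ takes all values in every neighbourhood.
Hence $\Phi|_E$ is determined by $G$ and does not depend on the chart. It
is zero if $E$ is outer, because $b_E<b$, and it is constant if $E$ is
compact. So the functions $\Phi$ define a locally constant function
$c:P\to\C$ with finitely many values.

The next lemma plays the role of Zariski's lemma on the components of a
fibre.

\begin{lemma}\label{nolog}
In each chart, $\beta_j=0$ whenever $E_j\subset Z$.
\end{lemma}

\begin{proof}
For $E=E_j\subset Z$, the function $\gamma_E=|\sigma|\beta_j/\mu_j$ on $E$
is the limit of $G/\log|h|$ at the points of $E^\circ$. So it does not
depend on the chart. Its absolute value is locally the modulus of a
holomorphic function, and $E$ is compact. Hence $\gamma_E$ is constant.

Choose $E\subset Z$ with $|\gamma_E|$ maximal, and suppose that
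$\gamma_E\neq0$. In every chart at a point of $E$, the function $\sigma$ is
then a non-zero constant on $E$. So all components meeting $E$ lie in $Z$.
The limit of $G-\gamma_E\log|h|$ on $E^\circ$ does not depend on the chart,
and it equals
$$\im\bigl(\Phi\ov\sigma/|\sigma|\bigr)
+\sum_{k\neq j}\mu_k(\gamma_{E_k}-\gamma_E)\log|y_k| .$$
The coefficients of the logarithms are all $\ge0$ or all $\le0$. Thus this
function or its negative is plurisubharmonic on $E$, and it is constant. It
follows that $\gamma_{E_k}=\gamma_E$ for each $E_k$ meeting $E$. Repeating
the argument, we find a connected component of $D$ inside $Z$, contrary to
(\ref{conn}).
\end{proof}

Consequently $G$ restricts to a well-defined continuous function on
$D\sm P$, which is locally $|\sigma|\im(\Phi/\sigma)$. By (\ref{Gdef}) and
Lemma \ref{nolog},
\begin{equation}\label{bdry}
G-\im\bigl(c(p)\ov\sigma/|\sigma|\bigr)\longrightarrow0
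\quad\hbox{on $D\sm P$, at each point } p\in Z\cap P .
\end{equation}

For an angle $\alpha$, let $N_\alpha=\{p\in D\sm P:\arg\sigma(p)=\alpha\}$.
Call $\alpha$ \emph{regular} if, at each point of $N_\alpha$, the
restriction of $d\sigma$ to the intersection of the components through that
point is non-zero. Almost every $\alpha$ is regular, by Sard's theorem.
Near a point of $N_\alpha$ we can then use $\sigma$ as a coordinate along
with $y_1,\dots,y_l$. A relatively closed subset $K\subset N_\alpha$ is
called \emph{saturated} if locally $K=D\cap\sigma^{-1}(L)$ for a closed set
$L\subset\C$. The level sets of $\sigma|_D$ in these coordinates are
connected, and $G$ is pluriharmonic on them. So the set where
$G|_{N_\alpha}$ attains its maximum, or its minimum, is saturated.

\begin{lemma}\label{persist}
Let $\alpha$ be regular, let $K\subset N_\alpha$ be saturated, and let $P'$
be a compact, relatively open subset of $P$. Suppose that $K\cup P'$ is
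compact and that $K$ contains all points of $N_\alpha$ near $P'$. Then $K$
and $P'$ are empty.
\end{lemma}

\begin{proof}
Near a point of $K$, put $\wt K=\sigma^{-1}(L)$. Its germ is determined by
$K$, because $\sigma|_D$ is open there. Near a point of $P'$, put
$\wt K=P'\cup\{\arg\sigma=\alpha\}$. These germs are compatible. They
define a closed subset $\wt K$ of a neighbourhood of $K\cup P'$ in
$\Omega$, with $\wt K\cap D=K\cup P'$. After shrinking the neighbourhood,
$\wt K\cap\{h=s\}$ is compact for all small $s\neq0$. It is a union of
germs of common level sets of $h$ and $t$, so it is empty by (C). On the
other hand, each point of $K\cup P'$ is a limit of points of $\wt K\sm D$.
\end{proof}

As a first consequence, for regular $\alpha$ we have on $N_\alpha$
\begin{equation}\label{maxp}
\min_{p\in P}\im\bigl(c(p)e^{-\ii\alpha}\bigr)\le G\le
\max_{p\in P}\im\bigl(c(p)e^{-\ii\alpha}\bigr).
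\end{equation}
Indeed, otherwise (\ref{bdry}) shows that $G|_{N_\alpha}$ attains an
extremum on a non-empty compact saturated set, contrary to Lemma
\ref{persist} with $P'=\emptyset$. By continuity, (\ref{maxp}) holds for all
$\alpha$ on each component of $Z$ on which $\sigma$ is not constant. These
include all components of $Z$ that meet $P$.

\begin{lemma}\label{czero}
The function $c$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose not. Let $c_0$ be a value of $c$ of maximal modulus, and put
$P'=c^{-1}(c_0)$. This set is compact, since it contains no outer
component. There is an open arc $I$ such that, for $\alpha\in I$, the
maximum in (\ref{maxp}) is attained only on $P'$. For $\alpha\in I+\pi$ the
minimum is attained on $P'$. Put $G_0=G-\im(c_0\ov\sigma/|\sigma|)$. On the
components of $Z$ on which $\sigma$ is not constant, we get
\begin{equation}\label{signs}
G_0\le0\ \hbox{ if }\arg\sigma\in I,\qquad
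G_0\ge0\ \hbox{ if }\arg\sigma\in I+\pi .
\end{equation}
We will prove that $G_0=0$ on $Z\sm P$ near $P'$. Granting this, take a
regular $\alpha\in I$ and let $K=\{G_0=0\}\cap N_\alpha$. This set is
saturated, and $K\cup P'$ is compact by (\ref{bdry}) and the choice of $I$.
Lemma \ref{persist} then gives $P'=\emptyset$, a contradiction.

\medskip
\noindent{\it Step 1: the local form of $G_0$.} Take a chart at
$p\in Z\cap P'$ and put $H=\Phi-c_0$. Then $H$ vanishes on $P$, and
$$G_0=\im\bigl(H\ov\sigma/|\sigma|\bigr)+|\sigma|\sum\beta_j\log|y_j| .$$
Let $E'\subset Z$ be a component through $p$. For $E_j\subset P$, let
$k_j\ge1$ be the order of $H|_{E'}$ along $E'\cap E_j$, with $k_j=\infty$
if $H|_{E'}=0$. We apply (\ref{signs}) on a $y_j$-disc in $E'$ through a
general point of $E'\cap E_j$.

Suppose first that some $\varrho_j$ is not real. Then $\beta=0$, and along
every radius of the disc $\arg\sigma$ passes through a given $\alpha\in I$
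infinitely often. If $k_j<\infty$, there is a radius on which
$\im(He^{-\ii\alpha})>0$ near the centre. This contradicts (\ref{signs}).
So in this case $H$ and $G_0$ vanish on $Z$ near $p$.

Now let $\varrho\in\Z^n$. The set $\{\arg\sigma=\alpha\}$ in the disc
consists of $|\varrho_j|$ arcs, with equally spaced limiting directions.
If $\varrho_j$ does not divide $k_j<\infty$, the limits of
$|y_j|^{-k_j}\im(He^{-\ii\alpha})$ along these arcs add up to zero. As
$k_j\neq\varrho_j$, they do not all vanish for every $\alpha\in I$. Thus
\begin{equation}\label{arcs}
\hbox{one of these limits is positive for some $\alpha\in I$.}
\end{equation}

We deduce that $\beta=0$. If $\beta_j\neq0$, then $E_j\subset P$ by Lemma
\ref{nolog}, and $\varrho_j>0$. If $k_j<\varrho_j$, the logarithmic terms
are $o(|y_j|^{k_j})$, and (\ref{arcs}) contradicts (\ref{signs}). If
$k_j\ge\varrho_j$, then $G_0/|\sigma|=\beta_j\log|y_j|+O(1)$ has a strict
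sign near the centre, which also contradicts (\ref{signs}).

Suppose that $H|_{E'}\neq0$. By (\ref{arcs}) and (\ref{signs}) we have
$k_j=\kappa_j\varrho_j$ with $\kappa_j\in\Z$, for each $E_j\subset P$. The
restriction $A_j$ of $H/\sigma^{\kappa_j}$ to $E'\cap E_j$ is a non-zero
meromorphic function, and (\ref{signs}) gives
\begin{equation}\label{half}
\im\bigl(A_je^{\ii(\kappa_j-1)\alpha}\bigr)\le0,\qquad\alpha\in I .
\end{equation}
So $A_j$ takes its values in a half-plane bounded by a line through $0$.
Hence it has neither poles nor zeros. The monomial $y^{\kappa_j\varrho}$
therefore appears in the Taylor series of $H|_{E'}$. Consequently
$\kappa_j\varrho_{j'}\ge\kappa_{j'}\varrho_{j'}>0$ for all
$E_j,E_{j'}\subset P$. Thus all $\kappa_j$ are equal to one integer
$\kappa$, and $H/\sigma^\kappa$ is a holomorphic unit on $E'$ near $p$.
Restricting to the intersection of $E'$ with any other component of $Z$
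through $p$, we see that the same holds on that component, with the same
$\kappa$. So $H=A\sigma^\kappa$ on $Z$, with $A(p)\neq0$.

If $\kappa=1$, then $\sigma$ is holomorphic and vanishes on $P$, and the two
inequalities in (\ref{signs}) show that $A(p)$ is real. We then replace $H$
by $H-A(p)\sigma$, which does not change $G_0$, and repeat the argument.
The exponent $1$ cannot appear again. We conclude that, on $Z$ near $p$,
either $G_0=0$ or
\begin{equation}\label{second}
G_0=\im\bigl(H\ov\sigma/|\sigma|\bigr),\qquad H=A\sigma^\kappa,\qquad
A\neq0,\qquad\kappa\neq0,1 .
\end{equation}
In the second case $\sigma^\kappa$ and $\sigma^{\kappa-1}$ are holomorphic
and vanish exactly on $P$.

\medskip
\noindent{\it Step 2: the case (\ref{second}) does not occur.} Let $S$ be
the set of points of $Z\cap P'$ at which it occurs. This set is open and
closed in $Z\cap P'$, hence compact. In (\ref{second}) the function
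$H/\sigma$ vanishes on $S$ and has imaginary part $G_0/|\sigma|$. So $H$ is
uniquely determined on $Z$ near $S$, the integer $\kappa$ is locally
constant, and $A$ is determined up to a positive constant factor. By
(\ref{half}), $\arg A$ is a single-valued real pluriharmonic function on
each irreducible component of $S$. It is therefore constant, and $A$ is
locally constant on $S$.

Multiply each local branch of $\sigma$ by the positive constant that makes
$|A|=1$ on $S$. The normalized branches agree near $S$. They define a
single-valued function $\sigma_0$ such that $\sigma_0^\kappa$ is holomorphic
on a neighbourhood of $S$ in $Z$ and vanishes exactly on $S$. Let $\alpha$
be regular and let $\delta>0$ be small. If $S\neq\emptyset$, then the set
$$\{|\sigma_0|^\kappa=\delta,\ \arg\sigma_0=\alpha\},$$
taken in a small neighbourhood of $S$ in $Z$, is a non-empty compact
saturated subset of $N_\alpha$. This contradicts Lemma \ref{persist}.
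\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{estimate}
Assume (A)--(E). Then in each chart $x$ has the form (\ref{nf}) with $f$
holomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{growth} (i) it suffices to show that $b=0$. Suppose that
$b>0$, and keep the notation above. By Lemma \ref{czero}, $G$ tends to zero
at each point of $E^\circ$ for $E\subset P$. By (\ref{maxp}), $G$ vanishes
on the components of $Z$ on which $\sigma$ is not constant. A component of
$Z$ on which $\sigma$ is constant does not meet $P$, and $G$ is
pluriharmonic on it, hence constant. By (\ref{conn}) and the continuity of
$G$ on $D\sm P$, this constant is zero too. So $|h|^bg$ tends to zero at
each point of every $E^\circ$. This contradicts Lemma \ref{growth} (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to prove part (ii). Suppose that $W$ is a filling of
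$C=X(r_0,r_1)$. Passing to the irreducible component containing $C$ and
resolving its singularities, we may assume that $W$ is a connected
manifold. It is $9$-convex, with an exhaustion function equal to
$1/(r_1-\varphi)$ outside a compact set.

\begin{lemma}\label{extend}
Every holomorphic function on $C$ extends holomorphically to $W$. If
$\mathcal E$ is a holomorphic vector bundle on $W$ and $\vartheta$ is a
holomorphic section over $C$, then $Q(h)\vartheta$ extends holomorphically
to $W$ for some non-zero polynomial $Q$.
\end{lemma}

\begin{proof}
Multiply $\vartheta$ by a cut-off function equal to $1$ near $\varphi=r_1$
and to $0$ near $\varphi=r_0$, and apply $\ov\partial$. This gives a class
in $H^1_c(W,\mathcal E)$. If the class vanishes, then $\vartheta$ extends,
since $C$ is connected. By (F1), the sections that extend thus form a
subspace of finite codimension. This proves the second assertion.

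Let $\psi$ be a non-constant holomorphic function on $C$. For the same
reason there is a non-constant polynomial $Q$ such that $Q(\psi)$ and
$\psi Q(\psi)$ have extensions $\psi_0$ and $\psi_1$. The meromorphic
function $\psi_1/\psi_0$ extends $\psi$ and satisfies
$Q(\psi_1/\psi_0)=\psi_0$. It is therefore locally bounded, hence
holomorphic.
\end{proof}

In particular $\pi$ extends to a holomorphic map $\pi:W\to V$. By the
maximum principle, $|\pi|^2\le r_0$ on $W\sm C$. So $\pi$ is proper over
$\{|v|^2<r_1\}$, and $C=\{|\pi|^2>r_0\}$.

We next extend the functions of Proposition \ref{constr}. Fix $i$, write
$t=t_i$, and let $x$ be one of the two functions
\begin{equation}\label{xx}
x_i=\frac{z_i+w_i}{2},\qquad x_i'=\frac{z_i-w_i}{2\ii}.
\end{equation}
By Proposition \ref{constr} (iii), a covering transformation adds to $x$
an element of $\R t+\C+\C h$. Let $J$ be the bundle of $2$-jets of
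holomorphic functions, and let $j\psi$ denote the $2$-jet of $\psi$. Then
\begin{equation}\label{wronsk}
\theta=\frac{dt}{t},\qquad
\Xi=\frac1t\; j1\wedge jh\wedge jt\wedge jx
\end{equation}
are single-valued meromorphic sections of $T^*C$ and $\bigwedge^4J$ over
$C$. They become holomorphic after multiplication by $h$. By Lemma
\ref{extend} they extend meromorphically to $W$, with poles on finitely
many level sets of $h$.

Away from these level sets and from $\{h=0\}$, the conditions
$\operatorname{rank}d\pi<n-8$ and $dh\wedge\theta=0$ hold nowhere on $C$.
An irreducible analytic subset of $W$ that misses $C$ is compact, so $h$ is
constant on it. Hence these two conditions also hold only on finitely many
level sets of $h$. Choose $\epsilon>0$ so small that
$$W^\circ=\{0<|h|<\epsilon\}$$
avoids all the exceptional level sets, for all choices of $i$ and $x$. Let
$\Omega\to\{|h|<\epsilon\}$ be a proper modification, equal to $W^\circ$
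over $W^\circ$, such that $\Omega$ is smooth and $D=\{h=0\}\subset\Omega$
has simple normal crossings.

\begin{lemma}\label{hyp}
The functions $t$ and $x$ extend to multivalued holomorphic functions on
$W^\circ=\Omega\sm D$. Their branches over $C$ are the original ones, and
they satisfy (A)--(E).
\end{lemma}

\begin{proof}
The function $t$ continues along every path in $W^\circ$, without zeros,
since $dt=t\theta$. Near each point of $W^\circ$ there are coordinates of
the form $(h,t,y_3,\dots,y_n)$. In these coordinates, (\ref{wronsk})
exhibits every second order partial derivative of $x$ as a component of
$t\,\Xi$. So the second derivatives of $x$ continue along every path, and
so does $x$. The identity (\ref{wronsk}) persists.

The map $\pi$ is a proper submersion from $W^\circ$ to
$$V^\circ=\{v\in V:\ |v|^2<r_1,\ 0<|h|<\epsilon\}.$$
This is a logarithmically convex Reinhardt domain in $(\C^*)^{m+1}$. Thus
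$W^\circ$ is a smooth fibre bundle over $V^\circ$, and it is homotopy
equivalent to the preimage of any orbit of the compact torus. We can choose
this orbit in $\{|v|^2>r_0\}$. Moreover $V^\circ\cap\{|v|^2>r_0\}$ is
connected: for each small value of $|h|$, its logarithmic image is a shell
between two convex bodies in $\R^m$. So $C\cap W^\circ$ is connected, and
its fundamental group maps onto that of $W^\circ$. It follows that no new
branches appear over $C$. This proves (A), and (B) with
$D_0=D\cap\{|\pi|^2\le r_0\}$.

If a compact set violated (C), then $|\pi|^2$ would attain a maximum on it.
So $\pi$ would be constant on a germ of a common level set of $h$ and $t$.
This germ has dimension $n-2$, whereas the fibres of $\pi$ in $W^\circ$
have dimension $8<n-2$. This proves (C), and (D) is already known.

By Lemma \ref{logpole}, $t$ and $1/t$ have moderate growth. Near a general
point of $D$, choose $n-2$ of the chart coordinates, say $y'$, so that
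$dh,\theta,dy'$ form a coframe off $D$. The coframe and its dual frame are
meromorphic. Since $\Xi$ is meromorphic too, the second derivatives of $x$
with respect to $(h,t,y')$ are meromorphic functions multiplied by powers
of $t$. Integrating twice, we obtain (E).
\end{proof}

\begin{lemma}\label{labels}
There are closed sets $D_i^\pm\subset D$, $1\le i\le3$, which cover $D$ and
satisfy $D_i^+\cap D_i^-=\emptyset$, with the following property. If
$p\in D$, $|\pi(p)|^2>r_0$ and $\pi(p)\in A_F$, where $F$ has label
$(i,\pm)$, then $p\in D_i^\pm$.
\end{lemma}

\begin{proof}
Let $\rho_i(E)$ be the residue of $dt_i/t_i$ along $E$, and let $D_i$ be
the union of the components with $\re\rho_i(E)>0$. Since $t_1t_2t_3=h$, we
have $\sum_i\rho_i(E)=\mu_E>0$. Hence $D=D_1\cup D_2\cup D_3$.

Apply Theorem \ref{estimate} to both functions (\ref{xx}). As
$z_i=x_i+\ii\,x_i'$, we get in each chart
$$z_i=f+at_i+\sum_j(a_jt_i+\omega_j)\log y_j ,$$
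with $f$ holomorphic, $a,a_j\in\C$ and $\omega_j\in\C[h]$. The $a_j$ vanish
unless $t_i$ is single-valued in the chart. The periods of $z_i$ are
constant multiples of $t_i$, so all $\omega_j$ vanish. At a point of
$E^\circ$, where $E\subset D_i$, the radial limit of every branch of $z_i$
is therefore the value of $f$. So the functions $f$ patch to a continuous
function $f_i$ on $D_i$, holomorphic on each component.

On a compact component $f_i$ is constant. Any other component has a
non-empty open part over $C$, and there $f_i$ takes only the values $0$ and
$1$, by Proposition \ref{constr} (ii). Thus $f_i$ is locally constant. Put
$$D_i^+=\{p\in D_i:f_i(p)\neq0\},\qquad D_i^-=\{p\in D_i:f_i(p)=0\}.$$
If $p$ is as in the statement, then $t_i$ and $z_i$ are holomorphic at $p$
and $t_i(p)=0$. So $p\in D_i$ and $f_i(p)=z_i(p)$, and Proposition
\ref{constr} (ii) gives $p\in D_i^\pm$.
\end{proof}

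We now derive a contradiction. Choose a continuous map
$\chi=(\chi_1,\chi_2,\chi_3):\Omega\to\R^3$ with $\chi_i=\pm1$ on $D_i^\pm$.
It has no zero on $D$. Consider also the moment map
$$\mathfrak m:U\to\Delta,\qquad
\mathfrak m(v)=|v|^{-2}\sum_\nu|v_\nu|^2\,\nu ,$$
which sends $A_F$ into $F$. Fix $r\in(r_0,r_1)$. By Lemmas \ref{polytope}
and \ref{labels}, at each point of $D\cap\{|\pi|^2=r\}$ there is an index
$i$ for which $\chi_i$ and $\Psi_i\circ\mathfrak m\circ\pi$ are non-zero
and have the same sign. By compactness, the following holds for all small
$s>0$.

\medskip
\noindent(a) The map $\chi$ has no zero on $\{h=s,\ |\pi|^2\le r\}$.

\noindent(b) On $\{h=s,\ |\pi|^2=r\}$ we have $\mathfrak m\circ\pi\neq0$,
and the segment from $\chi$ to $\Psi\circ\mathfrak m\circ\pi$ misses the
origin.

\medskip
The positive real points of $V\cap\{h=s\}$ are the points
$v=(se^{\langle\nu,\xi\rangle})_\nu$, $\xi\in\R^m$. In this
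parametrization $\mathfrak m$ is a diffeomorphism of $\R^m$ onto the
interior of $\Delta$, independent of $s$ [Fu, \S4.2]. The condition
$|v|^2\le r$ defines a compact convex body $B_s\subset\R^m$, and these
bodies exhaust $\R^m$ as $s\to0$. For small $s$, the map
$\mathfrak m:\partial B_s\to\R^m\sm\{0\}$ thus has degree $\pm1$. By the
choice of $\Psi$,
\begin{equation}\label{essential}
\Psi\circ\mathfrak m:\partial B_s\to\R^3\sm\{0\}
\quad\hbox{is not null-homotopic.}
\end{equation}
On the other hand, $B_s$ is a contractible subset of $V^\circ$. So the
fibre bundle $W^\circ\to V^\circ$ has a continuous section $\iota$ over
$B_s$. By (a), $\chi\circ\iota$ maps all of $B_s$ into $\R^3\sm\{0\}$. By
(b), its restriction to $\partial B_s$ is homotopic to
$\Psi\circ\mathfrak m$. This contradicts (\ref{essential}) and completes
the proof of Theorem \ref{main}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.} The manifold $X$ is
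$q$-concave for every $q\ge9$. If a compact complex space $\widehat X$
contained $\{\varphi>r\}$ as an open subset, then the reduction of
$\widehat X\sm\{\varphi\ge2r\}$ would be a filling of $X(r,2r)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.} Take $M=\{\varphi=1\}$.
Suppose that $M$ is CR diffeomorphic to the boundary of a compact complex
manifold $\ov W$ with smooth pseudoconvex boundary. By Catlin [Ca1], each
boundary point of $\ov W$ has holomorphic coordinates that are smooth up to
the boundary. The Levi form has a positive eigenvalue. By Lewy's extension
theorem [Bo], the CR diffeomorphism $\partial W\to M$ therefore extends
holomorphically to a collar in $\ov W$, smoothly up to the boundary. Its
differential is invertible along $\partial W$. So it maps a smaller collar
biholomorphically onto a one-sided neighbourhood of $M$, which must lie on
the pseudoconvex side $\{\varphi\le1\}$. The interior of $\ov W$ is then a
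filling of $X(r_0,1)$ for $r_0$ close to $1$, which is impossible. \qed

\begin{remark}
The value $q=9$ comes from the dimension $2+3+3$ of the fibres of $\pi$.
The functions $t_i$ and $z_i$ produce the map to $S^2$, and the functions
$w_i$ serve only to split $z_i$ into two functions whose periods along
$t_i$ are real. We do not know whether Rossi's theorem holds in large
dimension when $2\le q\le8$. Our examples are not K\"ahler, since
$\tau_i\,d(\zeta_i/\tau_i)$ is a non-closed holomorphic $1$-form on each
fibre. So they also leave open the case of K\"ahler ends.
\end{remark}

\end{document}
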